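\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\aGUE}{\mathrm{aGUE}}
\newcommand{\OrE}{\mathrm{OE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}

\title{The Singular Values of the GOE with an External Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bornemann and La Croix proved that every second singular value of the Gaussian orthogonal ensemble (GOE) forms a copy of the anti-GUE. We show that this is the case $K=0$ of an identity valid for every real skew-symmetric matrix $K$: the singular values of $\GOE_n+iK$ are distributed as the union of the positive spectra of two coupled skew-symmetric Gaussian matrices, of orders $n$ and $n+1$, with sources $K$ and $-K$. Averaging over $K$ recovers the known splitting of the singular values of the GUE and exhibits an exact copy of the anti-GUE throughout the GOE--GUE crossover. We determine all Hermitian sources for which an identity of this form holds: they are exactly the purely imaginary ones. Without a source, we lift the decimation identity from spectra to matrices, which extends it to ensembles without orthogonal invariance, and we find all even weights for which decimation produces a chiral unitary ensemble.
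\end{abstract}

\section{Introduction}

This paper is about the singular values of the Gaussian orthogonal ensemble, and about how much of their structure survives the addition of a fixed matrix. Let $X\in\R^{n\times n}$ and $b\in\R^n$, $n\ge2$, have independent standard normal entries, and put
\[
G=(X+X')/2,\qquad A=(X-X')/2.
\]
Thus $G$ is drawn from $\GOE_n$. We write $|H|$ for the list of singular values of a Hermitian matrix $H$. A real skew-symmetric matrix $Y$ of order $N$ has eigenvalues $\pm iy_1,\dots,\pm iy_{\lfloor N/2\rfloor}$ with $y_j\ge0$, and a further zero if $N$ is odd; we write $\sv Y$ for the list of the $y_j$. The anti-GUE is $\aGUE_n=\sv A$.

The main theorem of Bornemann and La Croix \cite[Thm.~1]{BL} is the decimation identity
\begin{equation}\label{eq:BL}
\even|\GOE_n|\eqd\aGUE_n,
\end{equation}
where $\even$ keeps the entries of ranks $2,4,\dots$, counted from the top. Bornemann and Forrester \cite{BF} extended it to the orthogonal ensembles with symmetric Jacobi and Cauchy weights. For the GUE with weight $e^{-x^2}$ there is an identity of a seemingly different kind, due to Forrester \cite[Eq.~(2.6)]{F06} and Edelman and La Croix \cite[Thm.~1]{EL}:
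\begin{equation}\label{eq:GUE}
|\GUE_n|\eqd\aGUE_n\cup\aGUE_{n+1},
\end{equation}
with independent ensembles on the right. All these results concern invariant ensembles without a source; see \cite{F24} for a survey of such inter-relations.

The \emph{first} group of results (Sections~\ref{sec:joint}--\ref{sec:real}) shows that \eqref{eq:BL} and \eqref{eq:GUE} are two instances of one identity, which has an arbitrary skew-symmetric matrix as its parameter.

\begin{theorem}\label{thm:main}
For every real skew-symmetric $n\times n$ matrix $K$,
\begin{equation}\label{eq:main}
|G+iK|\;\eqd\;\sv(A+K)\;\cup\;\sv\begin{pmatrix}A-K&b\\-b'&0\end{pmatrix},
\end{equation}
with the same matrix $A$ in both terms on the right.
\end{theorem}

For $K=0$ the first matrix on the right is a principal submatrix of the second. The two lists then interlace, and \eqref{eq:main} gives \eqref{eq:BL} together with the bordered matrix model of \cite{BL}. For $K\ne0$ they need not interlace, and decimation is replaced by a random selection of $\lfloor n/2\rfloor$ singular values. Since $K$ is arbitrary, it may also be drawn from any distribution independently of $X$ and $b$. A Gaussian choice gives the crossover ensemble of Pandey and Mehta \cite{PM}.

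\begin{corollary}\label{cor:cross}
Let $\tilde A$ be an independent copy of $A$, and let $\alpha\ge0$. One can select $\lfloor n/2\rfloor$ of the singular values of $G+i\alpha\tilde A$, by a random rule depending only on $\alpha$ and on these singular values, so that the selected ones are distributed as $\sqrt{1+\alpha^2}\,\aGUE_n$.
\end{corollary}

At $\alpha=1$ the matrices $A+\tilde A$ and $A-\tilde A$ are independent, and \eqref{eq:main} turns into \eqref{eq:GUE}. Section~\ref{sec:cross} gives the selection rule explicitly.

It is natural to ask for \eqref{eq:main} with an arbitrary Hermitian source. This is impossible, however the sources on the right are chosen.

\begin{theorem}\label{thm:converse}
Let $M$ be Hermitian of order $n$, and let $K_1,K_2$ be real skew-symmetric of orders $n$ and $n+1$, all three deterministic. Then
\begin{equation}\label{eq:general}
|G+M|\;\eqd\;\sv(A+K_1)\;\cup\;\sv\left(\begin{pmatrix}A&b\\-b'&0\end{pmatrix}+K_2\right)
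\end{equation}
if and only if $M=iK$ with $K$ real skew-symmetric, $\sv K_1=\sv K$, and $K_2=(-K_1)\oplus0$.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not use the eigenvalue density of the GOE. It regards $G+iK$ as a GUE matrix conditioned on its imaginary part and takes the Fourier transform in that part. This reduces \eqref{eq:main} to a relation between unitary and orthogonal Harish-Chandra integrals, which is prepared in Section~\ref{sec:prep}.

The \emph{second} group of results (Section~\ref{sec:profile}) keeps the deterministic decimation of \eqref{eq:BL} and drops orthogonal invariance. We show that $G\mapsto G^2$ and $(A,b)\mapsto bb'-A^2$ carry Lebesgue measure to the same measure on matrices. In particular, $\even|G|\eqd\sv A$ remains true for independent centered Gaussian entries with
\begin{equation}\label{eq:profile}
\operatorname{Var}G_{jj}=\frac1{a_j},\qquad
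\operatorname{Var}G_{jk}=\operatorname{Var}A_{jk}=\frac1{a_j+a_k}\quad(j<k),
\end{equation}
where $a_1,\dots,a_n>0$ are arbitrary. The Jacobi and Cauchy identities of \cite{BF} acquire a matrix parameter in the same way.

The \emph{third} result (Section~\ref{sec:weights}) concerns a point left open in \cite{BF}, whose authors classify the weights to which their method applies and note that this does not exclude other weights. For each $n\ge4$ we determine all even measurable weights for which the even-location singular values form a chiral unitary ensemble. There are indeed further ones. The problem reduces to a determinantal condition that Forrester and Rains \cite{FR} solved for differentiable weights on an interval; we solve it without those assumptions.

\paragraph{Notation.} As in \cite{BL}, we write
\[
n=2m+\mu\quad(\mu=0,1),\qquad \hat m=m+\mu.
\]
Lists are multisets; when treated as vectors they are ordered decreasingly, unless said otherwise. For $x\in\R^p$ we put
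\[
\Delta(x)=\prod_{j<k}(x_k-x_j),\qquad
\Delta_\nu(x)=(x_1\cdots x_p)^\nu\,\Delta(x_1^2,\dots,x_p^2)\quad(\nu=0,1).
\]
For real skew-symmetric matrices $Y,\Theta$ and a vector $v$ we abbreviate
\[
\langle Y,\Theta\rangle=\sum_{j<k}Y_{jk}\Theta_{jk},\qquad
[Y;v]=\begin{pmatrix}Y&v\\-v'&0\end{pmatrix},
\]
so that $\langle Y,Y\rangle=\|\sv Y\|^2$. Lebesgue measures are $dG=\prod_{j\le k}dG_{jk}$ and $dA=\prod_{j<k}dA_{jk}$. The symbol $c_n$ denotes nonzero constants that depend only on the order of the matrices and may change between occurrences.

\section{Group Integrals, Sums over Signs, and Bordering}\label{sec:prep}

We use two classical facts. The first is Weyl's integration formula; see \cite[Ch.~1]{Fbook}. Up to constants, Lebesgue measure on Hermitian matrices induces the measure $\Delta(\lambda)^2\,d\lambda$ on the eigenvalues, and Lebesgue measure on real skew-symmetric matrices $Y$ of order $2p+\nu$ induces $\Delta_\nu(y)^2\,dy$ on $y=\sv Y\in(0,\infty)^p$.

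The second is the formula of Harish-Chandra \cite{HC}, in the unitary case also due to Itzykson and Zuber \cite{IZ}. If $H$ and $D$ are Hermitian of order $n$ with simple eigenvalues $\lambda$ and $d$, then
\begin{equation}\label{eq:HCU}
\int_{U(n)}e^{i\tr(UHU^*D)}\,dU=c_n\frac{\det(e^{i\lambda_jd_k})}{\Delta(\lambda)\Delta(d)}.
\end{equation}
If $Y$ and $\Theta$ are real skew-symmetric of order $N=2p+\nu$, with $y=\sv Y$, $\theta=\sv\Theta$ and $\Delta_\nu(y)\Delta_\nu(\theta)\ne0$, then
\begin{equation}\label{eq:HCO}
\int_{O(N)}e^{i\langle QYQ',\Theta\rangle}\,dQ=c_N\frac{D_\nu(y;\theta)}{\Delta_\nu(y)\Delta_\nu(\theta)},
\end{equation}
where
\[
D_0(y;\theta)=\det\bigl(\cos(y_j\theta_k)\bigr),\qquad D_1(y;\theta)=\det\bigl(\sin(y_j\theta_k)\bigr).
\]
The Haar measures are normalized. These are \cite[Eqs.~(1.1), (1.3), (1.4)]{FILZ}, continued analytically to imaginary arguments.

For $\theta\in\R^m$ let $\hat\theta\in\R^{\hat m}$ be $\theta$, with a zero appended if $\mu=1$. The next lemma links the numerators of \eqref{eq:HCU} and \eqref{eq:HCO}.

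\begin{lemma}\label{lem:signs}
Let $\sigma\in\R^n$, $\theta\in\R^m$ and $d=(\hat\theta,-\theta)\in\R^n$. Then
\[
\sum_{\epsilon\in\{\pm1\}^n}\Delta(\epsilon_1\sigma_1,\dots,\epsilon_n\sigma_n)\det(e^{i\epsilon_j\sigma_jd_k})
=c_n\sum_{|J|=m}\Delta_0(\sigma_{J^c})D_0(\sigma_{J^c};\hat\theta)\cdot\Delta_1(\sigma_J)D_1(\sigma_J;\theta),
\]
where $J$ runs over the $m$-element subsets of $\{1,\dots,n\}$ and $\sigma_J=(\sigma_j)_{j\in J}$.
\end{lemma}

\begin{proof}
In both determinants on the left, row $j$ consists of $n$ functions evaluated at $\lambda=\epsilon_j\sigma_j$. By column operations with constant coefficients we arrange that the first $\hat m$ functions are even and the last $m$ are odd. In the first determinant they are $\lambda^{2k-2}$ and $\lambda^{2k-1}$; in the second they are $\cos(\lambda\hat\theta_k)$ and $\sin(\lambda\theta_k)$. Laplace expansion along the last $m$ columns shows that, up to nonzero constants, the two determinants are
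\[
\sum_{|J|=m}\iota_J\epsilon_J\,\Delta_0(\sigma_{J^c})\Delta_1(\sigma_J)
\qquad\text{and}\qquad
\sum_{|J|=m}\iota_J\epsilon_J\,D_0(\sigma_{J^c};\hat\theta)D_1(\sigma_J;\theta).
\]
Here $\epsilon_J=\prod_{j\in J}\epsilon_j$, and the Laplace signs $\iota_J=\pm1$ are the same in both sums. Now multiply, and use that $\sum_\epsilon\epsilon_J\epsilon_{J'}$ equals $2^n$ for $J=J'$ and $0$ otherwise.
\end{proof}

\begin{remark}
Separating even from odd functions in a sum over signs is the device behind \eqref{eq:GUE}; see \cite{Rains,F06,EL}. There it is applied to a squared Vandermonde determinant. Related factorizations of Schur polynomials in reciprocal variables into orthogonal characters were found by Ciucu and Krattenthaler \cite{CK} and by Ayyer and Behrend \cite{AB}.
\end{remark}

We also need a variant of the bordering lemma of \cite[Sect.~3]{BL}.

\begin{lemma}\label{lem:border}
Let $Y$ be real skew-symmetric of order $n$, let $v\in\R^n$, and put $s=\sv Y$, $t=\sv[Y;v]$. Then the $n$ singular values of the $n\times(n+1)$ matrix $(Y\;\,v)$ are
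\begin{equation}\label{eq:interlace}
t_1\ge s_1\ge t_2\ge s_2\ge\cdots.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities are Cauchy interlacing for the Hermitian matrices $iY$ and $i[Y;v]$. For large real $\lambda$, the symmetric part of $(\lambda-iY)^{-1}$ is $\lambda(\lambda^2+Y^2)^{-1}$, and $\det(\lambda-iY)^2=\det(\lambda^2+Y^2)$. Taking a Schur complement, we get
\begin{align*}
\det(\lambda-iY)\det(\lambda-i[Y;v])
&=\lambda\det(\lambda^2+Y^2)\bigl(1-v'(\lambda^2+Y^2)^{-1}v\bigr)\\
&=\lambda\det(\lambda^2-YY'-vv').
\end{align*}
The left side is $\lambda\prod_j(\lambda^2-s_j^2)\prod_j(\lambda^2-t_j^2)$.
\end{proof}

\section{Joint Law of the Singular Values and the Imaginary Part}\label{sec:joint}

We first prove \eqref{eq:main} for a Gaussian source, jointly with that source. Let $\tilde A$ be a copy of $A$ that is independent of $X$ and $b$, and put
\begin{equation}\label{eq:HBC}
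H=G+i\tilde A,\qquad B=A+\tilde A,\qquad C=[A-\tilde A;b].
\end{equation}

\begin{proposition}\label{prop:joint}
$\bigl(|H|,\tilde A\bigr)\eqd\bigl(\sv B\cup\sv C,\tilde A\bigr)$.
\end{proposition}

\begin{proof}
By uniqueness of Fourier transforms it suffices to show that
\begin{equation}\label{eq:fourier}
\E\bigl(F(|H|)\,e^{2i\langle\tilde A,\Theta\rangle}\bigr)=\E\bigl(F(\sv B\cup\sv C)\,e^{2i\langle\tilde A,\Theta\rangle}\bigr)
\end{equation}
for all bounded symmetric Borel functions $F$ and all real skew-symmetric $\Theta$ of order $n$. By continuity we may assume that the entries of $\theta=\sv\Theta$ are distinct and positive. We will show that each side of \eqref{eq:fourier} is a multiple, by a factor independent of $F$, of
\[
I(F)=\int_{(0,\infty)^{\hat m}}\int_{(0,\infty)^m}F(x\cup y)\,e^{-(\|x\|^2+\|y\|^2)/2}\,\Delta_0(x)D_0(x;\hat\theta)\,\Delta_1(y)D_1(y;\theta)\,dy\,dx.
\]
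This is enough: for $F=1$ both sides of \eqref{eq:fourier} equal $e^{-\langle\Theta,\Theta\rangle}\ne0$, so the two factors coincide.

\emph{The left side.} The density of $H$ is proportional to $e^{-\tr H^2/2}$ and hence unitarily invariant. We have $2\langle\tilde A,\Theta\rangle=\tr(H\cdot i\Theta)$, and the Hermitian matrix $i\Theta$ has the simple eigenvalues $d=(\hat\theta,-\theta)$. By Weyl's formula and \eqref{eq:HCU}, the left side is a multiple of
\[
\int_{\R^n}F(|\lambda_1|,\dots,|\lambda_n|)\,e^{-\|\lambda\|^2/2}\,\Delta(\lambda)\det(e^{i\lambda_jd_k})\,d\lambda.
\]
Fold this integral onto $(0,\infty)^n$ and apply Lemma~\ref{lem:signs}. Since $F$ is symmetric, each subset $J$ contributes $c_nI(F)$.

\emph{The right side.} The entries of $A$ and $\tilde A$ above the diagonal have variance $1/2$. So the entries of $B$ and $C$ above the diagonal are, all together, independent standard normals. Thus $B$ and $C$ are independent, and invariant under conjugation by $O(n)$ and $O(n+1)$, respectively. One of them has order $2\hat m$; call its list $x$. The other has order $2m+1$; call its list $y$. The density of $(x,y)$ is
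\begin{equation}\label{eq:xy}
c_n\,e^{-(\|x\|^2+\|y\|^2)/2}\,\Delta_0(x)^2\Delta_1(y)^2.
\end{equation}
By \eqref{eq:HBC},
\[
2\langle\tilde A,\Theta\rangle=\langle B,\Theta\rangle+\langle C,[-\Theta;0]\rangle.
\]
Of the matrices $\Theta$ and $[-\Theta;0]$, the one of even order has the list $\hat\theta$, and the one of odd order has the list $\theta$. Two applications of \eqref{eq:HCO} therefore give
\begin{equation}\label{eq:cond}
\E\bigl(e^{2i\langle\tilde A,\Theta\rangle}\bigm|x,y\bigr)
=c_n\,\frac{D_0(x;\hat\theta)}{\Delta_0(x)\Delta_0(\hat\theta)}\cdot\frac{D_1(y;\theta)}{\Delta_1(y)\Delta_1(\theta)}.
\end{equation}
Multiplying by $F(x\cup y)$ and integrating against \eqref{eq:xy} gives a multiple of $I(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be bounded, symmetric and continuous. Since $\tilde A$ is independent of $X$ and $b$ and has a positive density, conditioning on $\tilde A=K$ in Proposition~\ref{prop:joint} gives
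\[
\E F(|G+iK|)=\E F\bigl(\sv(A+K)\cup\sv[A-K;b]\bigr)
\]
for Lebesgue almost every $K$. Both sides are continuous in $K$ by dominated convergence, so they agree for every $K$.
\end{proof}

The Gaussian weight can be removed from the statement.

\begin{corollary}\label{cor:lebesgue}
For every real skew-symmetric $K$ and every symmetric Borel function $F\ge0$,
\[
\int F(|G+iK|)\,dG=\iint F\bigl(\sv(A+K)\cup\sv[A-K;b]\bigr)\,dA\,db.
\]
Moreover, the maps $G\mapsto|G+iK|$ and $(A,b)\mapsto\sv(A+K)\cup\sv[A-K;b]$ have the same range.
\end{corollary}

\begin{proof}
The squared norms of the two lists are
\begin{equation}\label{eq:norms}
\tr G^2+2\langle K,K\rangle\qquad\text{and}\qquad 2\langle A,A\rangle+\|b\|^2+2\langle K,K\rangle.
\end{equation}
The densities of $G$ and $(A,b)$ are $e^{-\tr G^2/2}$ and $e^{-\langle A,A\rangle-\|b\|^2/2}$, times one and the same constant. So the formula is Theorem~\ref{thm:main} applied to $F(\sigma)e^{\|\sigma\|^2/2}$. Both maps are continuous and, by \eqref{eq:norms}, proper. Their ranges are therefore closed, and each equals the support of the common law \eqref{eq:main}.
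\end{proof}

In particular, \eqref{eq:main} persists when the density of $G$ is any function of $|G+iK|$, provided $(A,b)$ is given the corresponding density.

\begin{remark}
For all $n$, all $K$ and all $s\ge0$,
\[
0\le\E\#\{\text{eigenvalues of $G+iK$ above $s$}\}-\E\#\{\text{eigenvalues of $i(A+K)$ above $s$}\}\le\tfrac12.
\]
Indeed, $-\overline{(G+iK)}=-G+iK$ has the law of $G+iK$, so the first expectation is half the mean number of singular values above $s$. Now use \eqref{eq:main}, the interlacing of $\sv[A-K;b]$ with $\sv(A-K)$, and $\sv(A-K)\eqd\sv(A+K)$.
\end{remark}

\section{The Crossover from GOE to GUE}\label{sec:cross}

Putting $K=\alpha\tilde A$ in Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:cross}
|G+i\alpha\tilde A|\eqd\sv(A+\alpha\tilde A)\cup\sv[A-\alpha\tilde A;b].
\end{equation}
The matrix $A+\alpha\tilde A$ is distributed as $\sqrt{1+\alpha^2}\,A$. Corollary~\ref{cor:cross} follows: as the selection rule, take the conditional law of the first list on the right of \eqref{eq:cross} given the union.

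We now compute this rule. As before, let $x$ be the list of the matrix of even order on the right of \eqref{eq:cross}, and $y$ that of the matrix of odd order. The selected list is $x$ if $\mu=0$ and $y$ if $\mu=1$. For $\alpha=1$ their joint density is \eqref{eq:xy}.

\begin{proposition}\label{prop:density}
Let $\alpha>0$, $\alpha\ne1$, and let $\gamma$ satisfy $4\gamma^2=\alpha^{-2}-1$. The joint density of $(x,y)$ is proportional to
\begin{equation}\label{eq:density}
e^{-(\|x\|^2+\|y\|^2)/2}\,\Delta_0(x)\Delta_1(y)\det W_\gamma(x,y),
\end{equation}
where the $\hat m\times\hat m$ matrix $W_\gamma$ has the entries
\[
\erf\bigl(\gamma(y_k+x_j)\bigr)+\erf\bigl(\gamma(y_k-x_j)\bigr)\qquad(j\le\hat m,\ k\le m)
\]
and, if $\mu=1$, a last column of ones.
\end{proposition}

\begin{proof}
With respect to the law of $(A,b,\tilde A)$, the law of $(A,b,\alpha\tilde A)$ has a density proportional to $e^{-4\gamma^2\langle\tilde A,\tilde A\rangle}$. So we have to multiply \eqref{eq:xy} by
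\[
R_\gamma(x,y)=\E\bigl(e^{-4\gamma^2\langle\tilde A,\tilde A\rangle}\bigm|x,y\bigr),
\]
computed in the model \eqref{eq:HBC}. Let $\gamma>0$ first. Then
\[
e^{-4\gamma^2\langle\tilde A,\tilde A\rangle}=c_n\gamma^{-\binom n2}\int e^{-\langle\Theta,\Theta\rangle/(4\gamma^2)}\,e^{2i\langle\tilde A,\Theta\rangle}\,d\Theta.
\]
Insert \eqref{eq:cond}, and use Weyl's formula together with $\Delta_0(\hat\theta)\Delta_1(\theta)=\pm\theta_1\cdots\theta_m\,\Delta_\mu(\theta)^2$. This gives
\[
R_\gamma(x,y)=\frac{c_n\gamma^{-\binom n2}}{\Delta_0(x)\Delta_1(y)}\int_{(0,\infty)^m}D_0(x;\hat\theta)D_1(y;\theta)\prod_{k=1}^me^{-\theta_k^2/(4\gamma^2)}\frac{d\theta_k}{\theta_k}.
\]
By the antisymmetry of $D_0$ we may replace $D_1$ by $m!\prod_k\sin(y_k\theta_k)$, and then integrate column by column. Since
\[
\int_0^\infty\cos(x_j\vartheta)\sin(y_k\vartheta)\,e^{-\vartheta^2/(4\gamma^2)}\frac{d\vartheta}{\vartheta}=\frac\pi4\Bigl(\erf\bigl(\gamma(y_k+x_j)\bigr)+\erf\bigl(\gamma(y_k-x_j)\bigr)\Bigr),
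\]
we obtain
\[
\gamma^{\binom n2}\Delta_0(x)\Delta_1(y)\,R_\gamma(x,y)=c_n\det W_\gamma(x,y).
\]
Given $(x,y)$, the matrix $\tilde A$ is bounded, so both sides are entire in $\gamma$. Hence the formula also holds for imaginary $\gamma$, that is, for $\alpha>1$.
\end{proof}

Given the singular values, each of their $\binom nm$ splittings into $(x,y)$ is thus to be chosen with probability proportional to $\Delta_0(x)\Delta_1(y)\det W_\gamma(x,y)$.

\begin{remark}
Order $x$ and $y$ increasingly. As $\alpha\to0$, the entries in the first $m$ columns of $W_\gamma$ tend to $2$ if $x_j<y_k$ and to $0$ if $x_j>y_k$. So $\det W_\gamma$ tends to $2^m$ if $x_1<y_1<x_2<\cdots$, and to $0$ for every other arrangement. The rule becomes decimation, and \eqref{eq:density} becomes the factorized density of \cite[Sect.~2]{BL}. The eigenvalue density of the crossover ensemble contains, instead of this determinant, a Pfaffian of error functions; see \cite{PM,Kan}.
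\end{remark}

\section{Sources with a Real Part}\label{sec:real}

To prove Theorem~\ref{thm:converse} we compare large exponential moments of the two sides of \eqref{eq:general}. Their second-order term is given by the following form of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $V$ be a subspace of a finite-dimensional Euclidean space $\mathcal E$, let $Z$ be standard normal on $V$, and let $M\in\mathcal E$. If $\mathcal W$ is a compact subset of the unit sphere of $\mathcal E$ that meets $V$, then, as $r\to\infty$,
\[
\log\E\exp\Bigl(r\max_{W\in\mathcal W}\langle W,Z+M\rangle\Bigr)=\frac{r^2}2+r\max_{W\in\mathcal W\cap V}\langle W,M\rangle+o(r).
\]
\end{lemma}

\begin{proof}
The lower bound follows by keeping a single $W\in\mathcal W\cap V$. For the upper bound let $r\ge1$, and take an $r^{-2}$-net in $\mathcal W$ whose cardinality is polynomial in $r$. With $P$ the orthogonal projection onto $V$, the expectation is at most the sum over the net of
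\[
\E e^{r\langle W,Z+M\rangle+\|Z+M\|/r}
=e^{r^2\|PW\|^2/2+r\langle W,M\rangle}\,\E e^{\|Z+rPW+M\|/r}.
\]
The last factor is at most $\E e^{1+\|M\|+\|Z\|}<\infty$. The logarithm in question is therefore at most
\[
\frac{r^2}2+r\max_{W\in\mathcal W}\Bigl(\langle W,M\rangle-\frac r2\|W-PW\|^2\Bigr)+O(\log r).
\]
By compactness, this maximum tends to the maximum of $\langle W,M\rangle$ over $\mathcal W\cap V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $\sv K_1=\sv K$, then $K_1=QKQ'$ for some $Q\in O(n)$, so $|G+iK|\eqd|G+iK_1|$. The stated conditions are thus sufficient by Theorem~\ref{thm:main}. Conversely, assume \eqref{eq:general}, and write $M=S+iK$ with $S$ real symmetric and $K$ real skew-symmetric.

\emph{Step 1: a common setting.} Let $\mathcal E_1$ be the space of Hermitian matrices with inner product $\tr(WH)$. Let $V_1$ be the subspace of real matrices, and put $\sigma(H)=|H|$. Let $\mathcal E_2$ be the orthogonal sum of the spaces of real skew-symmetric matrices of orders $n$ and $n+1$. Let $V_2$ be the subspace of all pairs $(Y,[Y;v])$, and put $\sigma(B,C)=\sv B\cup\sv C$. Then $G$ and $(A,[A;b])$ are standard normal on $V_1$ and $V_2$.

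In both spaces $\sigma$ preserves norms, and for $\tau_1\ge\dots\ge\tau_n\ge0$ we have
\begin{equation}\label{eq:vN}
\langle\tau,\sigma(Z)\rangle=\max\{\langle W,Z\rangle:\sigma(W)=\tau\}.
\end{equation}
Here ``$\ge$'' is von Neumann's trace inequality \cite{HJ}, followed in $\mathcal E_2$ by the rearrangement inequality. Equality is attained by putting $Z$ into its diagonal or $2\times2$ block diagonal form and replacing the magnitudes $\sigma_j(Z)$ by $\tau_j$. Every $\tau$ is attained by $\sigma$ on $V_1$, and hence on $V_2$ by Corollary~\ref{cor:lebesgue} with $K=0$.

\emph{Step 2: exponential moments.} Let $\nu=|S|$, and let $N$ be the orthogonal projection of $(K_1,K_2)$ onto $V_2$. For a unit vector $\tau$, evaluate $\log\E e^{r\langle\tau,\sigma\rangle}$ for both sides $\sigma$ of \eqref{eq:general}, using \eqref{eq:vN} and Lemma~\ref{lem:laplace}. The terms of order $r$ give
\begin{equation}\label{eq:support}
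\langle\tau,\nu\rangle=\max\{\langle W,N\rangle:W\in V_2,\ \sigma(W)=\tau\}.
\end{equation}
On the left we used that $iK$ is orthogonal to $V_1$, and that the maximizer in \eqref{eq:vN} for $Z=S$ can be chosen real. By homogeneity, \eqref{eq:support} holds for all $\tau_1\ge\dots\ge\tau_n\ge0$. Maximizing over unit vectors $\tau$ gives $\|\nu\|=\|N\|$. The choice $\tau=\sigma(N)$, $W=N$ gives $\langle\sigma(N),\nu\rangle\ge\|N\|^2$. By the equality case of the Cauchy--Schwarz inequality, $\sigma(N)=\nu$.

\emph{Step 3: test matrices of rank two.} Identify $(Y,[Y;v])\in V_2$ with the rectangular matrix $(Y\;\,v)$. This is an isometry for the Frobenius inner product, and by Lemma~\ref{lem:border} it turns $\sigma$ into the ordinary singular values. Write $N=(Y_0\;\,v_0)$.

Take $\tau=(t,s,0,\dots,0)$ with $t>s>0$, and let $W=(Y\;\,v)$ attain the maximum in \eqref{eq:support}. By \eqref{eq:interlace}, $\sv Y=(s,0,\dots,0)$. Both $Y$ and $W$ have rank two, so $v$ lies in the range of $Y$, and comparing norms gives $\|v\|^2=t^2-s^2$. There are thus orthonormal vectors $e,f$ with $v=\|v\|e$ and $Y=s(ef'-fe')$. Consequently
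\[
W=t\,ep'+s\,fq',\qquad p=\frac1t\begin{pmatrix}sf\\ \|v\|\end{pmatrix},\qquad q=\begin{pmatrix}-e\\0\end{pmatrix},
\]
with $p,q$ orthonormal. Now \eqref{eq:support} reads
\[
(t-s)\nu_1+s(\nu_1+\nu_2)=(t-s)\,e'Np+s\,(e'Np+f'Nq).
\]
By von Neumann's inequality, $e'Np\le\nu_1$ and $e'Np+f'Nq\le\nu_1+\nu_2$. Hence $e'Np=\nu_1$ and $f'Nq=\nu_2$. Since $\|N'e\|\le\nu_1$, the first equality forces $N'e=\nu_1p$, and in particular $Y_0'e=\nu_1(s/t)f$. As $Y_0$ is skew-symmetric, the second equality gives
\[
\nu_2=-f'Y_0e=f'Y_0'e=\nu_1\,s/t.
\]
This holds for all $t>s>0$, so $\nu_1=0$. Thus $S=0$ and $N=0$.

\emph{Step 4: conclusion.} The equation $N=0$ says that $(K_1,K_2)$ is orthogonal to $V_2$, that is, $K_2=[-K_1;0]$. Theorem~\ref{thm:main} and \eqref{eq:general} now give $|G+iK|\eqd|G+iK_1|$. By \eqref{eq:norms}, the unique point of least norm in the support of the first law is $|iK|$, and for the second law it is $|iK_1|$. Hence $\sv K_1=\sv K$.
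\end{proof}

\section{Decimation without Orthogonal Invariance}\label{sec:profile}

For $K=0$, Corollary~\ref{cor:lebesgue} comes from an identity between matrices, which has a short independent proof. In this section $G$, $A$ and $b$ are no longer assumed to be standard Gaussian.

\begin{theorem}\label{thm:matrix}
For every Borel function $\Psi\ge0$ on the real positive semidefinite matrices of order $n$,
\begin{equation}\label{eq:matrix}
\int\Psi(G^2)\,dG=\iint\Psi(bb'-A^2)\,dA\,db.
\end{equation}
If this integral is $1$, and $G$ and $(A,b)$ have the densities $\Psi(G^2)$ and $\Psi(bb'-A^2)$, then
\[
G^2\eqd bb'-A^2\qquad\text{and}\qquad\even|G|\eqd\sv A.
\]
\end{theorem}

\begin{proof}
Consider first $\Psi(R)=e^{-\tr(TR)/2}$ with $T$ positive definite. Both Lebesgue measures are invariant under $O(n)$, so we may assume $T=\diag(a_1,\dots,a_n)$. Then
\begin{equation}\label{eq:forms}
\begin{aligned}
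\tr(TG^2)&=\sum_ja_jG_{jj}^2+\sum_{j<k}(a_j+a_k)G_{jk}^2,\\
\tr\bigl(T(bb'-A^2)\bigr)&=\sum_ja_jb_j^2+\sum_{j<k}(a_j+a_k)A_{jk}^2,
\end{aligned}
\end{equation}
and the two integrals are equal and finite. The images of the two Lebesgue measures thus have Laplace transforms that are finite and agree on a nonempty open set. So the images coincide, which is \eqref{eq:matrix}.

Applying \eqref{eq:matrix} to $\Psi$ times a test function gives $G^2\eqd bb'-A^2=(A\;\,b)(A\;\,b)'$. The last assertion follows from Lemma~\ref{lem:border}.
\end{proof}

\begin{corollary}\label{cor:T}
Let $T$ be a real positive definite matrix. Then $\even|G|\eqd\sv A$ if the densities of $G$ and $A$ are proportional to the entries in one of the rows of
\[
\begin{array}{lll}
e^{-\tr(TG^2)/2},\qquad&e^{\tr(TA^2)/2},&\\[1mm]
\det(T-G^2)^{a},&\det(T+A^2)^{a+1/2}\qquad&(a>-1),\\[1mm]
\det(T+G^2)^{-a},&\det(T-A^2)^{-a+1/2}&(a>n/2).
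\end{array}
\]
In the second row the densities are restricted to the sets where $T-G^2$ and $T+A^2$, respectively, are positive definite.
\end{corollary}

\begin{proof}
We integrate out $b$ in Theorem~\ref{thm:matrix}. In the first row the density factors. In the other two, put $P=T\pm A^2$ and substitute $b=P^{1/2}z$; then $db=(\det P)^{1/2}dz$ and $\det(P\mp bb')=(1\mp\|z\|^2)\det P$.
\end{proof}

By \eqref{eq:forms}, the first row with diagonal $T$ is the variance profile \eqref{eq:profile}. For $T=I$ the three rows are \cite[Thm.~1]{BF}. A complex counterpart of bordering a skew-symmetric Gaussian matrix by a Gaussian column was used earlier by Forrester and Rains \cite[Thm.~3]{FR05}.

\begin{remark}
The two extensions of \eqref{eq:BL} cannot simply be combined: under the profile \eqref{eq:profile}, with $\operatorname{Var}b_j=1/a_j$, identity \eqref{eq:main} holds for all $K$ only if the $a_j$ are equal. To see this, take $K=\kappa(e_je_k'-e_ke_j')$ and compute $\E\sum_l\sigma_l^4$ on both sides. The coefficients of $\kappa^2$ differ by
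\[
2\bigl(\operatorname{Var}G_{jj}+\operatorname{Var}G_{kk}-4\operatorname{Var}G_{jk}\bigr)=\frac{2(a_j-a_k)^2}{a_ja_k(a_j+a_k)}.
\]
\end{remark}

\section{Classification of the Even Weights}\label{sec:weights}

Let $w\ge0$ be even and measurable, with $0<\int(1+|x|)^{n-1}w(x)\,dx<\infty$. The orthogonal ensemble $\OrE_n(w)$ has eigenvalue density proportional to $|\Delta(\lambda)|\prod_jw(\lambda_j)$. A random list $s\in(0,\infty)^m$ is a \emph{chiral unitary ensemble} if its density is proportional to $\Delta_0(s)^2\prod_jw_2(s_j)$ for some measurable $w_2$. For $m=1$ this is no restriction on the density, so we assume $n\ge4$.

\begin{theorem}\label{thm:weights}
Let $n\ge4$. Then $\even|\OrE_n(w)|$ is a chiral unitary ensemble if and only if, up to a constant factor and a null set,
\[
w(x)=\begin{cases}|x|^\mu\,|z'(x^2)|^{(\hat m+1)/2}\,\rho\bigl(z(x^2)\bigr)&\text{if }x^2\in I,\\0&\text{otherwise.}\end{cases}
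\]
Here $I\subset(0,\infty)$ is an open interval, $z$ is a real M\"obius map with derivative $z'$, and either
\[
\rho(z)=z^p(1-z)^q,\quad z(I)=(0,1),\qquad\text{or}\qquad\rho(z)=z^pe^{-z},\quad z(I)=(0,\infty),
\]
with $p,q>-1$. If $n$ is even, it is required in addition that $p=0$ and that $z$ be increasing.
\end{theorem}

The Gauss, Jacobi and Cauchy weights of \cite{BF} correspond to $p=-\mu/2$ and $z(u)=u/2$, $u$ and $u/(1+u)$. Further examples are
\begin{itemize}
\item $|x|^ae^{-x^2/2}$ with $a>-1$, for odd $n$;
\item $e^{-x^2/2}$ restricted to $|x|>a$, for even $n$;
\item $|x|^{-a}$ restricted to $|x|>1$, with $a>n$, for both parities.
\end{itemize}
In the variable $x^2$, these families are the ones that Forrester and Rains \cite[Thms.~4.3, 4.4]{FR} found when decimating a superposition of two orthogonal ensembles. The passage from determinants to spans and the use of M\"obius covariance in the proof below also follow their paper.

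\begin{proof}
\emph{Step 1: integrating out the odd-location singular values.} By \cite[Thm.~2]{BF}, the even-location singular values $s$ and the odd-location ones $t$ have a joint density on the region \eqref{eq:interlace} proportional to
\[
\Delta_\mu(s)\,\Delta_{1-\mu}(t)\prod_{j=1}^mw(s_j)\prod_{j=1}^{\hat m}w(t_j).
\]
Put $f(u)=u^{-\mu/2}w(\sqrt u)$. For polynomials $\pi$ of degree less than $\hat m$, let
\[
F_\pi(u)=\int_u^\infty\pi(v)f(v)\,dv.
\]
Let $\mathcal P$ be the space of these polynomials, subject to $F_\pi(0)=0$ if $\mu=1$. It has dimension $m$; choose a basis $\pi_1,\dots,\pi_m$.

Write $u_j=s_j^2$, $u_0=\infty$ and $u_{m+1}=0$. After the substitution $v_j=t_j^2$, the integral over $t$ is a multiple of
\[
\det\Bigl(\int_{u_j}^{u_{j-1}}v^{k-1}f(v)\,dv\Bigr)_{j,k\le\hat m}.
\]
Adding rows successively and changing the polynomial basis, we find that the density of $s$ is proportional to
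\[
\Delta_\mu(s)\prod_jw(s_j)\cdot\det\bigl(F_{\pi_k}(u_j)\bigr)_{j,k\le m}.
\]
It is chiral unitary exactly when the last determinant is proportional to $\det(g(u_j)u_j^{k-1})$ almost everywhere on $\{f>0\}^m$, for some function $g$. This is equivalent to
\begin{equation}\label{eq:span}
\{F_\pi:\pi\in\mathcal P\}=\{gr:\ r\text{ a polynomial},\ \deg r<m\}
\end{equation}
as $m$-dimensional spaces of functions defined almost everywhere on $\{f>0\}$. One direction is a change of basis. For the other, use Fubini's theorem to choose a point at which both determinants are nonzero, and such that they are proportional almost everywhere along each coordinate line through it. The $m$ restrictions to these lines span both spaces, because both cofactor matrices are invertible.

\emph{Step 2: the support is an interval.} Assume \eqref{eq:span}. There is then a linear bijection $L$ onto $\mathcal P$ with $F_{Lr}=gr$. We may take $g=F_{L1}$, which is continuous, so that $F_{Lr}=gr$ holds everywhere on the support $\Sigma$ of the measure $f\,du$. Let $I=(\inf\Sigma,\sup\Sigma)$.

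Some $F_\pi$ with $\pi\in\mathcal P$ is positive on $I$. Take $\pi=1$ if $\mu=0$, and $\pi(v)=v-\bar v$ if $\mu=1$, where $\bar v=\int vf\big/\int f$. Hence $g$ has no zero on $\Sigma\cap I$. Suppose that $\Sigma$ had a gap $(u_-,u_+)$ in $I$. Its endpoints lie in $\Sigma\cap I$, since $\Sigma$ has no isolated points. Every $F_\pi$ is constant on the gap, so $r=1$ and $r=u$ give
\[
g(u_-)=g(u_+)\ne0,\qquad u_-g(u_-)=u_+g(u_+),
\]
a contradiction. Here we used $m\ge2$. Thus \eqref{eq:span} holds everywhere on $I$, and $g$ has no zero there.

\emph{Step 3: M\"obius covariance.} Let a real M\"obius map $z$ take $I$ onto an interval, and write $f(u)=|z'(u)|^{(\hat m+1)/2}\tilde f(z(u))$. Then
\[
\pi(u)f(u)\,|du|=\tilde\pi(z)\tilde f(z)\,|dz|,\qquad \tilde\pi(z)=\pi(u)\,|z'(u)|^{(\hat m-1)/2}.
\]
For each $k$, multiplication by $|z'(u)|^{(k-1)/2}$ maps the polynomials of degree less than $k$ in $u$ bijectively onto those in $z$. So if $z$ is increasing, both \eqref{eq:span} and the integrability of all $\pi f$ pass from $f$ to $\tilde f$ and back. If $\mu=1$ the same is true for decreasing $z$, because $\int_I\pi f=0$ for $\pi\in\mathcal P$.

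\emph{Step 4: necessity.} By Step 3 we may assume $I=(0,\infty)$. Define the polynomials $\psi=L1$ and $\phi=u\psi-Lu$. Differentiating $F_{Lr}=gr$ and using $g'=-\psi f$ gives $gr'=(\psi r-Lr)f$ almost everywhere. The case $r=u$ is $g=\phi f$. It follows that
\[
Lr=\psi r-\phi r',\qquad f=g/\phi,\qquad g'/g=-\psi/\phi.
\]
Since $f$ is integrable and $g$ is continuous and nonzero, $\phi$ has no zero in $(0,\infty)$.

The polynomial $Lu^{m-1}$ has degree less than $\hat m$, so $u\psi-(m-1)\phi$ has degree at most $1+\mu$. The function $u^{m-1}g=F_{Lu^{m-1}}$ tends to $0$ at infinity, and its logarithmic derivative is
\[
-\frac{u\psi-(m-1)\phi}{u\phi}.
\]
This therefore cannot be $O(u^{-2})$. Hence $\deg\phi\le1+\mu$, and then $\deg\psi\le\mu$. If $\mu=1$, we have $g(0)=0$, which forces $\phi(0)=0$.

After rescaling $u$, the polynomial $\phi$ is thus a multiple of $u^\mu$, of $u^\mu(1+u)$, or of $u^{\mu+1}$. Solving for $g$ shows that $f$ is a multiple of, respectively,
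\[
u^pe^{-cu},\qquad u^p(1+u)^c,\qquad u^pe^{-\mu c/u},
\]
with real constants $p,c$, where $p=0$ in the first two cases if $\mu=0$. The third function is not integrable if $\mu=0$, and it reduces to the first under $z=1/u$ if $\mu=1$. In the first case integrability forces $c>0$, and $z=cu$ gives $z^pe^{-z}$. In the second case $z=u/(1+u)$ gives $z^p(1-z)^q$. Integrability forces $p,q>-1$.

\emph{Step 5: sufficiency.} By Step 3 it suffices to verify \eqref{eq:span} for $f=\rho$. In the two cases take
\[
g(z)=z^{\mu(p+1)}(1-z)^{q+1}\qquad\text{and}\qquad g(z)=z^{\mu(p+1)}e^{-z}.
\]
For $\deg r<m$ we have $(gr)'=-\pi\rho$ with $\deg\pi<\hat m$. The function $gr$ vanishes at the right endpoint of the support and, if $\mu=1$, also at the left one. So $gr=F_\pi$ with $\pi\in\mathcal P$, and \eqref{eq:span} follows by comparing dimensions.
\end{proof}

\end{document}
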